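\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\Large The maximum principle and Laguerre polynomials with large negative parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
We give a short proof of the theorem of Kuijlaars and McLaughlin on the strong asymptotics of $L_n^{(\alpha_n)}(nz)$ in the complex plane when $-\alpha_n/n\to A>1$. All four of their formulas are obtained, with the same error terms. The differential equation is compared with Airy's equation in one thin rectangle along the curve that attracts the zeros. In the rest of the plane we use only the maximum principle and Cauchy's estimate. Together these bound the error $\varepsilon_n$ by $C(1+\varepsilon_n)/n$, which forces $\varepsilon_n=O(1/n)$.\par}

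\section{Introduction}

\subsection{Generalized Laguerre polynomials}

For every real $\alpha$, the Laguerre polynomial
\[
 L_n^{(\alpha)}(x)=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-x)^j}{j!}
\]
is a solution of
\begin{equation}\label{ode}
 xL''(x)+(\alpha+1-x)L'(x)+nL(x)=0,
\end{equation}
see \cite[Chapter V]{Szego}. The range $\alpha<-n$ arises in Pad\'e approximation to the exponential function and in the theory of Bessel polynomials. We let the parameter vary with the degree so that
\begin{equation}\label{regime}
 A_n=-\frac{\alpha_n}{n}>1,\qquad \lim_{n\to\infty}A_n=A>1 .
\end{equation}
The zeros of $L_n^{(\alpha_n)}(nz)$ then approach an arc $\Gamma$ in the complex plane. Kuijlaars and McLaughlin \cite[Theorem 7.1]{KM} gave asymptotic formulas away from $\Gamma$, on its two sides, and at its endpoints. Our purpose is to give a simpler proof of their result, which is Theorem \ref{main} below.

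\subsection{Earlier work on asymptotics}

The limit curve of the zeros was found by Saff and Varga \cite{SV}. Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Orive \cite{MMO} described it by a quadratic differential. For generalized Bessel polynomials, where $A=2$, Wong and Zhang \cite{WZ} derived Airy expansions from an integral with coalescing saddle points.

For general $A$ there are two established methods. The proof in \cite{KM} applies the Deift--Zhou method to a matrix Riemann--Hilbert problem. It involves an unbounded contour, the opening of a lens, three parametrices, and singular integral equations on contours that move with $n$. This approach is continued in \cite{DW} and, for complex $A$, in \cite{AMMT}.

The second method, which is the closest to ours, is due to Dunster. In \cite{D1} he applies Olver's Liouville--Green and turning point theorems \cite[Chapters 10 and 11]{Olver} to the differential equation in unbounded domains. His simplified treatment \cite{D2} expands the polynomial and two confluent hypergeometric companion solutions, and combines them by a connection formula. In both papers one has to determine which points can be reached from a singularity of the equation by progressive paths, that is, paths on which the real part of the phase is monotone. These papers give complete expansions in the parameter $n+\frac12$, and in that respect they go beyond Theorem \ref{main}.

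\subsection{Asymptotics from the maximum principle}

We avoid the global analysis of the differential equation by using the fact that our solution is a polynomial. After normalization it is analytic everywhere off $\Gamma$, including at the singular points $0$ and $\infty$.

Let $\varepsilon_n$ measure the error of the expected formula on a short arc just beyond an endpoint of $\Gamma$. We do not assume that $\varepsilon_n$ is small, or even bounded. The proof has three steps.
\begin{enumerate}
\item Comparison with the Airy function, starting from that arc, shows that the normalized polynomial is $O(1+\varepsilon_n)$ on the boundary of a thin neighborhood of $\Gamma$.
\item By the maximum principle, the same bound holds everywhere outside.
\item By Cauchy's estimate, it holds for the derivative too. The differential equation then shows that the error off $\Gamma$ is $O((1+\varepsilon_n)/n)$.
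\end{enumerate}
Thus $\varepsilon_n\le C(1+\varepsilon_n)/n$, and the theorem follows. We need no Riemann--Hilbert problem, no second solution of \eqref{ode}, no progressive paths away from $\Gamma$, and no general turning point theorem. Apart from elementary analysis, we quote only the classical asymptotics and Wronskian of the Airy function.

Several ingredients are borrowed. The auxiliary functions of Section 2 and the identity \eqref{gphi} are those of \cite{KM}, although we prove all that we use about them. The system \eqref{PQ} is a form of the classical differentiation formulas. Step 1 is the Liouville--Langer transformation followed by variation of constants, as in \cite[Chapter 11]{Olver}. Discarding derivative terms because bounded analytic functions have bounded derivatives is familiar from work on zero distributions, for example \cite{BR}. Bounding a normalized polynomial by a constant plus a small multiple of its own maximum is a feature of Nuttall's singular integral equation method \cite{Nuttall}, \cite{Suetin}. The contribution here is to combine these devices so that they replace the global analysis.

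\section{The curve $\Gamma$ and auxiliary functions}

\subsection{The curve $\Gamma$}

Fix $A>1$ and put
\[
 b=\sqrt{A-1},\qquad \beta=2-A+2ib,\qquad\mbox{so that } |\beta|=A .
\]
Let $S(z)$ be the principal square root of $(z-\beta)(z-\bar\beta)=(z-\Re\beta)^2+4b^2$. The radicand is $\le0$ only on the vertical half-lines going up from $\beta$ and down from $\bar\beta$. Hence $\Re S>0$ for $|z|\le A$, $z\ne\beta,\bar\beta$. In the upper half of this disk let
\[
 h(r,\theta)=\Re\int_\beta^{re^{i\theta}}\frac{S(s)}{s}\,ds,
 \qquad\mbox{so that}\quad
 r\frac{\partial h}{\partial r}=\Re S,\quad \frac{\partial h}{\partial\theta}=-\Im S .
\]
Then $h$ increases strictly with $r$, and $h\to-\infty$ as $r\to0$. Since $\Im S$ has the sign of $(\Re z-\Re\beta)\Im z$, we have $h(A,\theta)>0$ for $\arg\beta<\theta\le\pi$. So for $\arg\beta\le\theta\le\pi$ the function $h(\cdot,\theta)$ has exactly one zero $r(\theta)\in(0,A]$. By strict monotonicity it depends continuously on $(\theta,A)$. We set $r(\theta)=A$ for $0\le\theta<\arg\beta$, and $r(2\pi-\theta)=r(\theta)$.

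\begin{definition}
The arc
\[
 \Gamma=\{r(\theta)e^{i\theta}\mid \arg\beta\le\theta\le2\pi-\arg\beta\}
\]
is oriented from $\bar\beta$ to $\beta$. Its $+$-side (left) is the side $r>r(\theta)$, and its $-$-side is the side $r<r(\theta)$. Its upper half is $\gamma=\Gamma\cap\{\Im z\ge0\}$.
\end{definition}

The arc $\Gamma$ crosses the negative axis, and $S(s)\,ds/s$ is purely imaginary along it. It is therefore the trajectory of \cite[Definition 3.1]{KM}.

\subsection{A conformal map near $\Gamma$}

We define analytic functions on $\C\setminus\Gamma$ by
\[
 R(z)=\big((z-\beta)(z-\bar\beta)\big)^{1/2},\qquad
 a(z)=\left(\frac{z-\beta}{z-\bar\beta}\right)^{1/4},
\]
with $R(z)\sim z$ and $a(z)\to1$ at infinity. Then
\begin{equation}\label{Ra}
 R=(z-\bar\beta)a^2=(z-\beta)a^{-2},\qquad \frac{a'}{a}=\frac{ib}{R^2}.
\end{equation}
As $R>0$ on $[0,\infty)$, we have $R(0)=A$, and $R=S$ on the radial segments from $0$ to $\Gamma$. We also put
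\[
 \phi(z)=\frac12\int_\beta^z\frac{R(s)}{s}\,ds,
\]
with a path in $\C\setminus(\Gamma\cup[0,\infty))$. This defines $\phi$ up to its period around $\Gamma$. In the neighborhood $V$ below we use paths within $V\setminus\Gamma$.

When $A_n\to A$, a subscript $n$ marks the objects formed with $A_n$ in place of $A$. The continuity of $r(\theta)$ shows that $\Gamma_n\to\Gamma$ in the Hausdorff metric.

\begin{proposition}\label{map}
There are a neighborhood $V$ of $\gamma$, disjoint from $[0,\infty)\cup\{\bar\beta\}$, a conformal map $f$ on $V$ with $f(\beta)=0$, and a rectangle
\[
 D=\{\zeta\mid-\lambda\le\Re\zeta\le\delta,\ |\Im\zeta|\le\delta\}\subset f(V)
\]
with $f(\gamma)$ in its interior, such that the following hold on $U=f^{-1}(D)$.
\begin{enumerate}
\item[\rm(a)] We have $z\in\Gamma$ if and only if $f(z)\le0$. The $\pm$-side of $\Gamma$ corresponds to $\pm\Im f>0$.
\item[\rm(b)] With principal powers, $\phi=\frac23f^{3/2}$ on $U\setminus\Gamma$, and $k=f^{1/4}/a$ extends to an analytic function on $U$ without zeros.
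\item[\rm(c)] If $A_n\to A$, the same $D$ serves for $A_n$ when $n$ is large. Moreover $f_n\to f$ and $k_n^4\to k^4$ uniformly near $U$, and $f_n^{-1}\to f^{-1}$ uniformly near $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\eta>0$ take
\[
 V=\{re^{i\theta}\mid\arg\beta-\eta<\theta<\pi+\eta,\ |r-r(\theta)|<\eta\}.
\]
This is simply connected and meets $\Gamma$ in an arc. Since $\phi$ changes sign across that arc, $\phi^2$ is analytic in $V$, with a triple zero at $\beta$. Along the arc the boundary values $\phi_\pm$ are purely imaginary, with nonzero derivative except at $\beta$. So $\phi^2$ decreases strictly from $0$ as we move away from $\beta$.

If $\eta$ is small, $\phi^2$ has no other zero in $V$, and $\frac94\phi^2$ has an analytic cube root $f$ that is $\le0$ on $\Gamma\cap V$. On the compact set $\gamma$ it is one-to-one and $f'\ne0$. So $f$ is conformal on $V$ after a further decrease of $\eta$. Choose $D\subset f(V)$ around the segment $f(\gamma)$, with $-\lambda\in f(\Gamma\cap V)$. Then (a) holds, the statement about sides because $f$ preserves orientation.

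On the connected set $U\setminus\Gamma$ we have $\phi=\pm\frac23f^{3/2}$ with a fixed sign. Just off $\gamma$ on the $-$-side, both $\Re\phi=h/2$ and $\Re f^{3/2}$ are negative, so the sign is $+$. The function $k^4=f(z)(z-\bar\beta)/(z-\beta)$ is analytic and zero-free in $V$, and $k$ agrees on $U\setminus\Gamma$ with one of its analytic fourth roots. This proves (b).

For (c), note that $\Gamma_n\cap V$ is an arc ending at $\beta_n$ for large $n$, and that $\phi_n^2\to\phi^2$ locally uniformly in $V$. Shrink $V$ slightly. By Hurwitz's theorem, $\beta_n$ is the only zero of $\phi_n^2$, and the cube roots $f_n$, normalized as above, tend to $f$. Hence they are conformal for large $n$, their inverses converge near $D$, and $k_n^4\to k^4$. The interval $f_n(\Gamma_n\cap V)$ contains $[-\lambda,0]$ for large $n$, so the proofs of (a) and (b) apply.
\end{proof}

In particular $\Gamma$ is an analytic arc, endpoints included.

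\subsection{The $g$-function}

\begin{definition}
We put
\[
 d\mu(s)=\frac{R_+(s)}{2\pi i\,s}\,ds,\qquad g(z)=\int_\Gamma\log(z-s)\,d\mu(s),\qquad z\in\C\setminus\Gamma,
\]
where the logarithm is continuous in $s$.
\end{definition}

\begin{proposition}
We have $\mu(\Gamma)=1$, so that $g$ and $\phi$ are well defined modulo $2\pi i$. For some constant $\ell$, and with $0<\arg z<2\pi$,
\begin{equation}\label{gphi}
 g(z)+\phi(z)=\tfrac12(A\log z+z+\ell)\pmod{2\pi i}.
\end{equation}
\end{proposition}

\begin{proof}
The function $G(z)=(A+z-R(z))/(2z)$ is analytic and bounded off $\Gamma$, since $R(0)=A$. At infinity $G(z)=1/z+O(z^{-2})$, and on $\Gamma$ we have $G_+-G_-=-R_+/z$. By Cauchy's formula, $G(z)=\int_\Gamma(z-s)^{-1}d\mu(s)$. Letting $z\to\infty$ gives $\mu(\Gamma)=1$, and integrating $g'=G$ gives \eqref{gphi}.
\end{proof}

Thus $e^g$ is analytic and zero-free off $\Gamma$, and $e^{g(z)}\sim z$ at infinity. The symmetry of $\Gamma$ and $\mu(\Gamma)=1$ give
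\begin{equation}\label{sym}
 \overline{a(\bar z)}=a(z)^{-1},\qquad
 \overline{e^{g(\bar z)}}=e^{g(z)},\qquad
 \overline{e^{2\phi(\bar z)}}=e^{2\phi(z)} .
\end{equation}

\section{Transformations of the differential equation}

\subsection{A first order system}

In this section $n\ge1$ and $A>1$ are fixed. Let
\[
 P(z)=\frac{n!}{(-n)^n}L_n^{(-nA)}(nz),\qquad Q(z)=\frac{nP(z)-zP'(z)}{nb^2}.
\]
These are real polynomials, $P$ is monic of degree $n$, and $\deg Q<n$. Equation \eqref{ode} reads $(zP')'=n(A+z)P'-n^2P$, and so
\begin{equation}\label{PQ}
 zP'=n(P-b^2Q),\qquad zQ'=n\big((z+b^2)Q-P\big).
\end{equation}
On $\C\setminus[0,\infty)$ we define
\[
 w=e^{-\frac n2(A\log z+z+\ell)},\qquad u=w\,(P+ibQ),\qquad v=w\,(P-ibQ).
\]
Then \eqref{PQ} becomes $2zu'=-n(z-\bar\beta)v$ and $2zv'=-n(z-\beta)u$. By \eqref{Ra}, this is
\begin{equation}\label{uv}
 u'=-n\phi'a^{-2}v,\qquad v'=-n\phi'a^{2}u .
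\end{equation}

\subsection{The transformation $(u,v)\mapsto(p,q)$ away from $\Gamma$}

Put $p=ae^{n\phi}u$ and $q=a^{-1}e^{n\phi}v$. By \eqref{gphi},
\begin{equation}\label{pq}
 p=ae^{-ng}(P+ibQ),\qquad q=a^{-1}e^{-ng}(P-ibQ).
\end{equation}
Hence $p$ and $q$ are analytic on all of $\overline\C\setminus\Gamma$, where $\overline\C=\C\cup\{\infty\}$. They satisfy $p(\infty)=q(\infty)=1$ and $q(z)=\overline{p(\bar z)}$. From \eqref{uv},
\[
 p'=\frac{a'}{a}\,p+n\phi'(p-q),\qquad q'=-\frac{a'}{a}\,q-n\phi'(p-q).
\]
We use these equations in the form
\begin{equation}\label{outer}
 p-q=\frac{2z}{nR}\left(p'-\frac{ib}{R^2}\,p\right),\qquad
 (p+q)'=\frac{ib}{R^2}\,(p-q).
\end{equation}

\subsection{The transformation $(u,v)\mapsto y$ near $\Gamma$}

On $U$ we take $\zeta=f(z)\in D$ as the variable, and a dot denotes $d/d\zeta$. By Proposition \ref{map}(b), the system \eqref{uv} is $\dot u=-nk^2v$, $\dot v=-n\zeta k^{-2}u$. Put $y=u/k$ and $\kappa=\dot k/k$, which are analytic on $D$. Then
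\begin{equation}\label{uvy}
 u=ky,\qquad v=-\frac{\dot y+\kappa y}{nk},
\end{equation}
and the equation for $\dot v$ becomes
\begin{equation}\label{inner}
 \ddot y=(n^2\zeta+\psi)\,y,
\end{equation}
with $\psi=\kappa^2-\dot\kappa$. Since $ak=\zeta^{1/4}$, the two transformations are related on $U\setminus\Gamma$ by
\begin{equation}\label{link}
 p=\zeta^{1/4}e^{n\phi}\,y,\qquad q=-\zeta^{-1/4}e^{n\phi}\,\frac{\dot y+\kappa y}{n}.
\end{equation}

\section{Two estimates}

From now on \eqref{regime} holds and $n$ is large. The functions $P_n$, $p_n$, $q_n$, $y_n,\ldots$ are those of Section 3 for the pair $(n,A_n)$, and $\Gamma$ is the limiting curve. We write $F\lesssim G$ if $F\le CG$ with $C$ independent of $n$ and of the point considered.

\subsection{Estimate away from $\Gamma$}

\begin{lemma}\label{lemout}
Let $M_n>0$. If $|p_n|+|q_n|\lesssim M_n$ on every compact subset of $\overline\C\setminus\Gamma$, then $|p_n-1|+|q_n-1|\lesssim M_n/n$ on every such subset.
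\end{lemma}

\begin{proof}
On compact subsets, $|p_n'|\lesssim M_n$ by Cauchy's estimate, and $|R_n|^{-1}\lesssim(1+|z|)^{-1}$. So \eqref{outer} gives first $|p_n-q_n|\lesssim M_n/n$, and then $|(p_n+q_n)'|\lesssim(1+|z|)^{-2}M_n/n$. Since $\overline\C\setminus\Gamma$ is connected, we can integrate from $\infty$, where $p_n+q_n=2$.
\end{proof}

\subsection{Estimate near $\Gamma$}

We recall the asymptotics of the Airy function \cite[\S9.7(ii)]{DLMF}. With $\xi=\frac23t^{3/2}$, we have uniformly as $t\to\infty$,
\begin{equation}\label{airy}
\begin{aligned}
 2\sqrt\pi\,t^{1/4}e^{\xi}\Ai(t)&=1+\chi e^{2\xi}+O(1/\xi),\\
 -2\sqrt\pi\,t^{-1/4}e^{\xi}\Ai'(t)&=1-\chi e^{2\xi}+O(1/\xi),
\end{aligned}
\end{equation}
where $\chi=0$ for $|\arg t|<2\pi/3$, and $\chi=\pm i$ for $2\pi/3\le\pm\arg t\le\pi$. Note that $|\chi e^{2\xi}|\le1$. Also, the Wronskian of $\Ai(t)$ and $\Ai(e^{-2\pi i/3}t)$ is $e^{\pi i/6}/(2\pi)$, see \cite[(9.2.8)]{DLMF}.

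Let $J$ be the right edge $\Re\zeta=\delta$ of $D$, and put
\[
 Y(\zeta)=2\sqrt\pi\,n^{1/6}\Ai(n^{2/3}\zeta),\qquad E(\zeta)=\big|e^{-\frac23n\zeta^{3/2}}\big| .
\]
We suppress the dependence of $Y$ and $E$ on $n$. We measure functions of $\zeta$ by the pointwise quantity $\|y\|=|y|+|\dot y|/n$.

\begin{lemma}\label{lemin}
Let $y$ be any analytic solution on $D$ of an equation \eqref{inner} with $|\psi|\le C_0$, and put
\begin{equation}\label{eps}
 \varepsilon=\frac1n+\max_J\frac{\|y-Y\|}{E}.
\end{equation}
Then $\|y-Y\|\le C\varepsilon\|Y\|$ on $D$, where $C$ depends only on $D$ and $C_0$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\Im\zeta\ge0$. The functions $Y$ and
\[
 Z(\zeta)=\sqrt\pi\,e^{-\pi i/6}n^{1/6}\Ai(e^{-2\pi i/3}n^{2/3}\zeta)
\]
solve \eqref{inner} with $\psi=0$, and their Wronskian is $W(Y,Z)=Y\dot Z-\dot YZ=n$. With $\rho=|\zeta|+n^{-2/3}$, this and \eqref{airy} give
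\begin{equation}\label{env}
 \|Y\|\lesssim\rho^{-1/4}E,\qquad \|Z\|\lesssim\rho^{-1/4}E^{-1},\qquad \|Y\|\,\|Z\|\ge1 .
\end{equation}
Let $c_0=W(y-Y,Z)/n$ and $c_1=W(Y,y-Y)/n$. Then
\begin{equation}\label{vc}
 y-Y=c_0Y+c_1Z,\qquad \dot y-\dot Y=c_0\dot Y+c_1\dot Z,
\end{equation}
while $\dot c_0=-\psi yZ/n$ and $\dot c_1=\psi yY/n$. Put $m=|c_0|+|c_1|E^{-2}$. By \eqref{env} we have $m\lesssim\varepsilon$ on $J$. We also have $|y|\lesssim(1+m)\rho^{-1/4}E$, and therefore
\begin{equation}\label{cdot}
 |\dot c_0|+|\dot c_1|E^{-2}\lesssim\frac{1+m}{n\rho^{1/2}} .
\end{equation}

We integrate along the horizontal segment from $\zeta$ to $\zeta+T\in J$. Write $x=\Re\zeta$ and $s_+=\max(s,0)$. For $\tau\ge0$ we have $\Re\sqrt{\zeta+\tau}\ge(\tau-|\zeta|)_+^{1/2}$, so that
\[
 \frac{E(\zeta+\tau)^2}{E(\zeta)^2}\le\omega(\tau):=\exp\left(-\tfrac43n(\tau-|\zeta|)_+^{3/2}\right)\le1 .
\]
Hence \eqref{cdot} yields
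\begin{align}
 |c_0(\zeta)|&\lesssim\varepsilon+\frac1n\int_0^T\frac{1+m(\zeta+\tau)}{|x+\tau|^{1/2}}\,d\tau,\notag\\
 \frac{|c_1(\zeta)|}{E(\zeta)^2}&\lesssim\varepsilon\,\omega(T)+\frac1n\int_0^T\frac{1+m(\zeta+\tau)}{|x+\tau|^{1/2}}\,\omega(\tau)\,d\tau.\label{c1}
\end{align}
Add these inequalities, and use $\omega\le1$ and $1/n\le\varepsilon$. Since $|s|^{-1/2}$ is integrable on $[-\lambda,\delta]$, Gronwall's inequality on each horizontal line gives $m\lesssim\varepsilon$.

We now insert $(1+m)/n\lesssim\varepsilon$ in \eqref{c1}. Splitting the integral at $\tau=|\zeta|$, we find
\[
 \int_0^T\frac{\omega(\tau)\,d\tau}{|x+\tau|^{1/2}}
 \le4|\zeta|^{1/2}+\int_0^\infty s^{-1/2}e^{-\frac43ns^{3/2}}ds\lesssim\rho^{1/2}.
\]
Also $\omega(T)\lesssim\rho^{1/2}$. This is clear if $|\zeta|\ge\delta/3$, and otherwise $T-|\zeta|\ge\delta/3$, so that $\omega(T)$ is exponentially small in $n$. Thus $|c_1|\lesssim\varepsilon\rho^{1/2}E^2$, and by \eqref{env},
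\[
 |c_1|\,\|Z\|\le|c_1|\,\|Z\|^2\,\|Y\|\lesssim\varepsilon\|Y\| .
\]
Since $|c_0|\le m\lesssim\varepsilon$, the lemma follows from \eqref{vc}.
\end{proof}

\section{Asymptotics for the polynomials $L_n^{(\alpha_n)}(nz)$}

\subsection{Asymptotics for $p_n$, $q_n$ and $y_n$}

Each of the two lemmas supplies the input of the other.

\begin{proposition}\label{key}
As $n\to\infty$,
\begin{align}
 |p_n-1|+|q_n-1|&\lesssim1/n&&\mbox{on compact subsets of }\overline\C\setminus\Gamma,\label{key1}\\
 \|y_n-Y\|&\lesssim\|Y\|/n&&\mbox{on }D.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{map}(c), the functions $k_n^{\pm1}$, $\kappa_n$ and $\psi_n$ are uniformly bounded on $D$, and the sets $U_n$ contain a fixed neighborhood of $\gamma$. Let $\varepsilon_n$ be the finite number \eqref{eps} for $y=y_n$. Lemma \ref{lemin} and \eqref{env} give $\|y_n\|\lesssim(1+\varepsilon_n)|\zeta|^{-1/4}E$ on $D$. By \eqref{link},
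\[
 |p_n|+|q_n|\lesssim(1+\varepsilon_n)\,|f_n|^{-1/2}\qquad\mbox{on }U_n\setminus\Gamma_n .
\]

Fix any small $\eta>0$. If $\dist(z,\Gamma)=\eta$, then $z$ or $\bar z$ is a point of $U_n\setminus\Gamma_n$ at which $|f_n|$ is bounded below. Since $|p_n|+|q_n|$ is invariant under conjugation,
\[
 |p_n|+|q_n|\lesssim1+\varepsilon_n\qquad\mbox{for }\dist(z,\Gamma)=\eta .
\]
For large $n$, the functions $p_n$ and $q_n$ are analytic where $\dist(z,\Gamma)\ge\eta$, infinity included. By the maximum principle the bound holds on that whole set. As $\eta$ is arbitrary, Lemma \ref{lemout} applies, and
\begin{equation}\label{loop}
 |p_n-1|+|q_n-1|\lesssim\frac{1+\varepsilon_n}{n}\qquad\mbox{on compact subsets of }\overline\C\setminus\Gamma .
\end{equation}

The arcs $f_n^{-1}(J)$ lie in one such compact subset. So \eqref{link} and \eqref{loop} show that on $J$,
\[
 e^{\frac23n\zeta^{3/2}}\left(y_n,\frac{\dot y_n}{n}\right)
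 =\big(\zeta^{-1/4},-\zeta^{1/4}\big)+O\left(\frac{1+\varepsilon_n}{n}\right).
\]
By \eqref{airy} the same holds with $Y$ in place of $y_n$. Subtracting, we obtain
\[
 \varepsilon_n\le\frac{C(1+\varepsilon_n)}{n}
\]
with $C$ independent of $n$. Hence $\varepsilon_n\le2C/n$ for large $n$. Now \eqref{key1} follows from \eqref{loop}, and \eqref{key2} from Lemma \ref{lemin}.
\end{proof}

\subsection{Strong asymptotics for generalized Laguerre polynomials}

By \eqref{Ra} we have $a^2+a^{-2}=2R'$. As in \cite{KM}, the square roots in the theorem are
\begin{equation}\label{roots}
 \left(\frac{1+R'}2\right)^{1/2}=\frac{a+a^{-1}}2,\qquad
 \left(\frac{1-R'}2\right)^{1/2}=\frac{a^{-1}-a}{2i},
\end{equation}
and $\big((1-R')/(1+R')\big)^{1/2}$ is the second divided by the first. The product of the two functions \eqref{roots} is $b/R$. So, on bounded sets that stay away from $\beta$ and $\bar\beta$, their versions for $A_n$ are bounded and bounded away from zero, uniformly for large $n$.

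In parts (b) and (c), $K$ is any compact subset of $\C\setminus([0,\infty)\cup\{\beta,\bar\beta\})$ such that $\Re\phi<0$ on $K\setminus\Gamma$. This covers the lens around $\Gamma$ used in \cite{KM}, with disks around the endpoints removed. At points of $\Gamma_n$, boundary values from the side in question are meant.

\begin{theorem}[Kuijlaars and McLaughlin]\label{main}
Assume \eqref{regime}. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item[\rm(a)] {\bf(away from $\Gamma$)} Uniformly on compact subsets of $\C\setminus\Gamma$,
\[
 L_n^{(\alpha_n)}(nz)=\frac{(-n)^n}{n!}e^{ng_n(z)}\left(\frac{1+R_n'(z)}2\right)^{1/2}\left(1+O\Big(\frac1n\Big)\right).
\]
\item[\rm(b)] {\bf(the $+$-side)} Uniformly for $z\in K$ on the $+$-side of $\Gamma_n$,
\begin{multline*}
 L_n^{(\alpha_n)}(nz)=\frac{(-n)^n}{n!}e^{ng_n(z)}\left(\frac{1+R_n'(z)}2\right)^{1/2}\\
 \times\left[1-\left(\frac{1-R_n'(z)}{1+R_n'(z)}\right)^{1/2}e^{2n\phi_n(z)}+O\Big(\frac1n\Big)\right].
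\end{multline*}
\item[\rm(c)] {\bf(the $-$-side)} Uniformly for $z\in K$ on the $-$-side of $\Gamma_n$,
\begin{multline*}
 L_n^{(\alpha_n)}(nz)=\frac{(-n)^n}{n!}e^{ng_n(z)}\left(\frac{1+R_n'(z)}2\right)^{1/2}\\
 \times\left[1+\left(\frac{1-R_n'(z)}{1+R_n'(z)}\right)^{1/2}e^{2n\phi_n(z)}+O\Big(\frac1n\Big)\right].
\end{multline*}
\item[\rm(d)] {\bf(near $\beta$)} Uniformly in a neighborhood of $\beta$, with $t=n^{2/3}f_n(z)$,
\begin{align*}
 L_n^{(\alpha_n)}(nz)={}&\frac{(-n)^n}{n!}\exp\left(\frac n2(A_n\log z+z+\ell_n)\right)\sqrt\pi\\
 &\times\Bigg[\left(\frac{z-\bar\beta_n}{z-\beta_n}\right)^{1/4}t^{1/4}\Ai(t)\left(1+O\Big(\frac1n\Big)\right)\\
 &\qquad-\left(\frac{z-\beta_n}{z-\bar\beta_n}\right)^{1/4}t^{-1/4}\Ai'(t)\left(1+O\Big(\frac1n\Big)\right)\Bigg].
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{pq},
\begin{equation}\label{back}
 P_ne^{-ng_n}=\tfrac12\left(a_n^{-1}p_n+a_nq_n\right).
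\end{equation}
Insert \eqref{key1} and use \eqref{roots}.

\medskip
(b) and (c) Choose $\eta>0$ so small that, for large $n$, the points $z\in K$ with $\dist(z,\gamma)\le\eta$ lie in $U_n$, and their images $\zeta=f_n(z)$ satisfy $|\arg\zeta|\ge2\pi/3$. These images stay away from $0$. For such $z$ on the $\pm$-side of $\Gamma_n$, we get from \eqref{link}, \eqref{key2} and \eqref{airy} that
\[
 p_n=1\pm ie^{2n\phi_n}+O(1/n),\qquad q_n=1\mp ie^{2n\phi_n}+O(1/n).
\]
Then \eqref{back} becomes
\[
 P_ne^{-ng_n}=\frac{a_n+a_n^{-1}}2\mp\frac{a_n^{-1}-a_n}{2i}\,e^{2n\phi_n}+O(1/n),
\]
which is the assertion, by \eqref{roots}. By \eqref{sym}, conjugation preserves this formula, and it also preserves each side of $\Gamma_n$. Applying the result to the mirror image of $K$ therefore deals with the lower half of $\Gamma$. The remaining points of $K$ are at a fixed positive distance from $\Gamma$. There $e^{2n\phi_n}$ is exponentially small, and both formulas follow from (a).

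\medskip
(d) By \eqref{uvy} and \eqref{key2}, we have on $U_n$
\[
 w_nP_n=\frac{u_n+v_n}2=\frac{k_nY}2-\frac{\dot Y}{2nk_n}+O\left(\frac{\|Y\|}n\right).
\]
Since $k_n^{\pm1}$ are bounded, the error is $O(1/n)$ times the larger of the two main terms, and at each point we absorb it into that term. Finally,
\[
 \frac{k_nY}2=\sqrt\pi\,a_n^{-1}t^{1/4}\Ai(t),\qquad
 \frac{\dot Y}{2nk_n}=\sqrt\pi\,a_nt^{-1/4}\Ai'(t).\qedhere
\]
\end{proof}

\begin{remark}
The constant $\ell_n$ in (d) is that of \eqref{gphi} for $A_n$. It is printed without its subscript in \cite[(7.6)]{KM}. Our proof gives (d) in a fixed neighborhood of the whole upper half of $\Gamma$. The behavior near the lower half, and in particular near $\bar\beta$, follows by conjugation.
\end{remark}

\end{document}
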